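\documentclass[12pt,leqno,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the localized Beale-Kato-Majda criterion for the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the local non blow-up criterion of Chae and Wolf for the 3D incompressible Euler equations.

\medskip
\noindent{\bf keywords:} Euler equations, Beale-Kato-Majda criterion, interior regularity
\end{abstract}

\section{Introduction}

The velocity $v$ and the pressure $p$ of an ideal incompressible fluid in three dimensions obey the Euler equations
\begin{equation}\label{euler}
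\partial_t v+(v\cdot\nabla)v=-\nabla p,\qquad \nabla\cdot v=0 .
\end{equation}
The Cauchy problem is locally well posed in $W^{2,q}(\R^3)$ for $3<q<\infty$ \cite{kat}. Beale, Kato and Majda \cite{bea} showed that a smooth solution continues past a time $T$ if its vorticity $\omega=\nabla\times v$ lies in $L^1(0,T;L^\infty(\R^3))$, and Kozono and Taniuchi \cite{koz} weakened $L^\infty$ to $BMO$. Recent preprints \cite{ope,alp} construct blow-up from smooth data; in \cite{alp}, which is set on the torus, it occurs at a single point. To locate a singularity one needs a criterion that is local in space. Kim \cite{kim} found one for isolated singular sets, and Chae and Wolf \cite{cw} localized the criteria of \cite{bea,koz} to an arbitrary ball (see \cite{cw2} for H\"older solutions). This note gives a simpler proof of the theorem of \cite{cw}.

Let $B(x,s)$ be the open ball with center $x$ and radius $s$, let $B(s)=B(0,s)$, and let $u_D$ be the mean of $u$ over a set $D$. As in \cite{cw}, we put
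\[
|u|_{BMO(B(\rho))}=\sup_D\frac1{|D|}\int_D|u-u_D|\,dy ,
\]
where $D$ runs over the sets $B(x,s)\cap B(\rho)$ with $x\in B(\rho)$ and $0<s\le2\rho$. Coordinates are chosen so that the ball is centered at the origin and the time in question is $t=0$.

\begin{thm}[Chae-Wolf \cite{cw}]\label{main}
Let $3<q<\infty$, and suppose that $(v,p)\in C^1(B(\rho)\times(-\rho,0))$ solves \eqref{euler}, with
\[
v\in C([-\rho,0);W^{2,q}(B(\rho)))\cap L^\infty(-\rho,0;L^2(B(\rho)))
\]
and
\begin{equation}\label{bkm}
\int_{-\rho}^0|\omega(s)|_{BMO(B(\rho))}\,ds<\infty .
\end{equation}
Then $\limsup_{t\to0^-}\|v(t)\|_{W^{2,q}(B(r))}<\infty$ for every $r\in(0,\rho)$.
\end{thm}

\begin{rem}
The difficulty is that the velocity on a ball is controlled only by the vorticity on a larger ball, so Gronwall's lemma does not apply. In \cite{cw} one first proves that $v$ is locally bounded, through an $L^\infty_tL^q_x$ estimate of $\omega$. One then changes variables and iterates an infinite system of integral inequalities. The argument draws on an extension operator for $BMO$, the John-Nirenberg inequality, singular integrals and a bilinear estimate in $BMO$, and a series of weighted interpolation inequalities.

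None of these steps or tools is needed here. We allow $\|\nabla\omega(t)\|_{L^q}$ to be as large as $(K/d)^{k(t)}$ at distance $d$ from the boundary of a shrinking ball. Passing from $d$ to $d/2$ then costs only a constant factor, and the size of $\nabla v$ costs a factor $\log(K/d)$. The growth of the exponent $k(t)$ pays for both, and the theorem follows from one inequality of the form $K\le \mathrm{const}+K/2$.
\end{rem}

\begin{rem}
The plan of estimating $\nabla\omega$ in $L^q$ on nested balls that shrink faster than the fluid moves comes from \cite{cw}, where it is implemented by a change of variables from \cite{cw1}. The splitting of scales behind \eqref{e1} is the usual one for logarithmic inequalities \cite{bea,koz}. Absorbing a logarithm by a time-dependent exponent is the idea of the losing estimates of Bahouri and Chemin \cite{bah} (see also \cite{dan}). There the exponent is a regularity index; here it is the power of a weight, so no regularity is lost in the interior. Weighting by the distance to a fixed or receding boundary is classical in elliptic theory \cite[Chapter 6]{gil} and in the abstract Cauchy-Kowalewski theorem \cite{nir}.
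\end{rem}

In Section 2 we derive three estimates of the velocity from one mean value formula. In Section 3 we integrate the equation for $\nabla\omega$ along particle trajectories. Section 4 combines the two lemmas to prove Theorem \ref{main}. Throughout, $3<q<\infty$ is fixed, $\gamma=1-3/q\in(0,1)$, and $c$ denotes constants that depend only on $q$.

\section{Local estimates of the velocity}

We use Morrey's embedding $W^{2,q}(B(\rho))\hookrightarrow C^1(\overline{B(\rho)})$ and the classical Calder\'on-Zygmund inequality \cite[Chapter V, Theorem 3]{ste}: if $F$ and $\Delta F$ belong to $L^q(\R^3)$, then $F\in W^{2,q}(\R^3)$ and
\begin{equation}\label{cz}
\|F\|_{W^{2,q}(\R^3)}\le c\|F\|_{L^q(\R^3)}+c\|\Delta F\|_{L^q(\R^3)} .
\end{equation}
In the next lemma $\|\cdot\|_{L^2}$ and $|\cdot|_{BMO}$ are taken over $B(\rho)$.

\begin{lem}\label{ell}
Let $u\in W^{2,q}(B(\rho))$ be divergence free and $w=\nabla\times u$. Let $0<\eps\le h\le1$ and $0<R\le\rho-h$. Then for every $x\in B(R)$
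\begin{align}
|u(x)|&\le ch^{-4}\|u\|_{L^2}+c|w|_{BMO},\label{e0}\\
|\nabla u(x)|&\le ch^{-4}\|u\|_{L^2}+c|w|_{BMO}\log\frac1\eps
+c\,\eps^\gamma\|\nabla w\|_{L^q(B(x,\eps))}.\label{e1}
\end{align}
Moreover,
\begin{equation}\label{e2}
\|u\|_{W^{2,q}(B(R))}\le ch^{-4}\|u\|_{L^2}+c\|\nabla w\|_{L^q(B(R+h))}.
\end{equation}
\end{lem}

\begin{proof}
Fix $\theta\in C_c^\infty(0,1)$ such that $\eta(y)=\theta(|y|)$ has integral $1$ over $\R^3$, and let $\zeta(y)=\int_{|y|}^\infty\tau\theta(\tau)\,d\tau$. Then $\eta,\zeta\in C_c^\infty(B(1))$ and $\nabla\zeta=-y\eta$, so that $\Delta\zeta=-3\eta-y\cdot\nabla\eta$. For $\eta_s=s^{-3}\eta(\cdot/s)$ and $\zeta_s=s^{-3}\zeta(\cdot/s)$ this reads
\begin{equation}\label{ker}
\partial_s\eta_s=s\,\Delta(\zeta_s).
\end{equation}
We convolve \eqref{ker} with the continuous function $\nabla^ju$, $j=0,1$, and integrate over $0<s<h$. Since $-\Delta u=\nabla\times w$, we obtain in $B(R)$ the mean value formula
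\begin{equation}\label{rep}
\nabla^ju=\nabla^j\eta_h*u+\int_0^hI_j(s)\,ds,\qquad
I_j(s)=s\,\nabla^j\zeta_s*(\nabla\times w).
\end{equation}
By Young's convolution inequality,
\begin{equation}\label{low}
\|\eta_h*u\|_{W^{2,m}(B(R))}\le ch^{-4}\|u\|_{L^2}\qquad\text{for } m=q \text{ and } m=\infty .
\end{equation}
We bound $I_j(s)$ at the point $x$ in two ways. Subtracting a constant from $w$ and moving the curl onto the kernel gives
\begin{equation}\label{mid}
|I_j(s)|\le cs^{-3-j}\int_{B(x,s)}|w-w_{B(x,s)}|\,dy\le cs^{-j}|w|_{BMO},
\end{equation}
while H\"older's inequality gives
\begin{equation}\label{high}
|I_1(s)|\le cs^{-3}\int_{B(x,s)}|\nabla w|\,dy\le cs^{\gamma-1}\|\nabla w\|_{L^q(B(x,s))}.
\end{equation}
Now \eqref{e0} follows from \eqref{rep}--\eqref{mid} with $j=0$. For \eqref{e1} take $j=1$, and use \eqref{high} for $s<\eps$ and \eqref{mid} for $\eps\le s\le h$.

To prove \eqref{e2}, let $f=\nabla\times w$ in $B(R+h)$ and $f=0$ elsewhere, and put $F=\int_0^hs\,\zeta_s*f\,ds$. Then $\|F\|_{L^q}\le c\|f\|_{L^q}$, and $\Delta F=\eta_h*f-f$ by \eqref{ker}. Hence \eqref{cz} yields $\|F\|_{W^{2,q}}\le c\|f\|_{L^q}$. By \eqref{rep} we have $u=\eta_h*u+F$ in $B(R)$, so \eqref{low} completes the proof.
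\end{proof}

\section{Local estimate of the vorticity gradient}

No particle enters a ball that shrinks at least as fast as the fluid moves. On such a ball the usual transport estimate therefore holds without a boundary term.

\begin{lem}\label{tra}
Let $v$ be as in Theorem \ref{main} and $-\rho<t_0<t<0$. Let $R:[t_0,t]\to(0,\rho)$ be a $C^1$ function with $R'(s)\le-\|v(s)\|_{L^\infty(B(R(t_0)))}$ for all $s$. Then
\begin{align*}
\|\nabla\omega(t)\|_{L^q(B(R(t)))}&\le\|\nabla\omega(t_0)\|_{L^q(B(R(t_0)))}\\
&\quad+c\int_{t_0}^t\|\nabla v(s)\|_{L^\infty(B(R(s)))}\|\nabla^2v(s)\|_{L^q(B(R(s)))}\,ds .
\end{align*}
\end{lem}

\begin{proof}
The curl of \eqref{euler} is $\partial_t\omega+\sum_j\partial_j(v_j\omega)=\omega\cdot\nabla v$. Differentiating once more, we see that $f=\nabla\omega$ satisfies, in the sense of distributions,
\begin{equation}\label{feq}
\partial_tf+\sum_j\partial_j(v_jf)=g,\qquad
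g_i=\partial_i(\omega\cdot\nabla v)-\partial_iv\cdot\nabla\omega .
\end{equation}
Here $f,g\in C([t_0,t];L^q(B(\rho)))$ and $|g|\le c|\nabla v||\nabla^2v|$.

For $x\in B(R(t))$ solve $\partial_sX(x,s)=v(X(x,s),s)$, $X(x,t)=x$, backward in time. As long as the trajectory stays in $B(R(t_0))$, we have
\[
|X(x,s)|\le|x|+R(s)-R(t)<R(s).
\]
So it cannot reach $\partial B(R(t_0))$, and it exists on all of $[t_0,t]$. As $v$ is $C^1$ and divergence free, $X(\cdot,s)$ maps $B(R(t))$ into $B(R(s))$ preserving volume, and $\Phi(x,s)=(X(x,s),s)$ is a $C^1$ diffeomorphism of $Q=B(R(t))\times(t_0,t)$ onto an open set, with Jacobian $1$.

Given $\psi\in C_c^1(Q)$, test \eqref{feq} with the $C_c^1$ function $\varphi=\psi\circ\Phi^{-1}$. Since $(\partial_s\varphi+v\cdot\nabla\varphi)\circ\Phi=\partial_s\psi$, this shows that $\partial_s(f\circ\Phi)=g\circ\Phi$ weakly in $Q$. Both compositions lie in $C([t_0,t];L^q(B(R(t))))$, as one sees by approximating $f$ and $g$ with continuous functions. Therefore
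\[
f(\cdot,t)=f(X(\cdot,t_0),t_0)+\int_{t_0}^tg(X(\cdot,s),s)\,ds\qquad\text{in } L^q(B(R(t))).
\]
Taking norms and changing variables in each term proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $r\in(0,\rho)$, and set
\[
\delta=\min\Big\{1,\frac{\rho-r}3\Big\},\qquad a(t)=1+|\omega(t)|_{BMO(B(\rho))}.
\]
The function $a$ is continuous on $[-\rho,0)$ by Morrey's embedding, and integrable by \eqref{bkm}. Below, $C$, $C_0$ and $C_1$ are positive constants that depend only on $q$, $\delta$ and $\sup_t\|v(t)\|_{L^2(B(\rho))}$. By \eqref{e0} with $h=\delta$,
\begin{equation}\label{speed}
\|v(t)\|_{L^\infty(B(\rho-\delta))}\le C_0\,a(t).
\end{equation}
Let $L\ge C_0$ be a number to be fixed later, and choose $t_0\in(-\rho,0)$ with $L\int_{t_0}^0a\,ds\le\delta$. For $t_0\le t<0$ and $0<d\le\delta$ define
\begin{align*}
A(t)&=L\int_{t_0}^ta(s)\,ds, & k(t)&=4+A(t),\\
B_d(t)&=B\big(\rho-\delta-A(t)-d\big), & Y_d(t)&=\|\nabla\omega(t)\|_{L^q(B_d(t))}.
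\end{align*}
Whatever the value of $L$, we have $4\le k(t)\le5$ and $B(r)\subset B_d(t)\subset B(\rho-\delta)$.

Take any $t_1\in(t_0,0)$. Since $v\in C([t_0,t_1];W^{2,q}(B(\rho)))$, the number
\[
K=e+\sup\big\{d\,Y_d(t)^{1/k(t)}\;:\;0<d\le\delta,\ t_0\le t\le t_1\big\}
\]
is finite. We shall bound it independently of $t_1$.

Fix $d\in(0,\delta]$ and put $\lambda=K/d\ge e$. For $t\in[t_0,t_1]$ the definition of $K$ gives
\[
Y_{d/2}(t)\le(2\lambda)^{k(t)}\le32\,\lambda^{k(t)} .
\]
Hence \eqref{e2} with $h=d/2$, together with $k(t)\ge4$, yields
\begin{equation}\label{second}
\|v(t)\|_{W^{2,q}(B_d(t))}\le Cd^{-4}+c\,Y_{d/2}(t)\le C\lambda^{k(t)} .
\end{equation}
Next we apply \eqref{e1} with $h=\delta$ and $\eps=\lambda^{-5/\gamma}$. As $\eps\le1/\lambda\le d/2$, we have $B(x,\eps)\subset B_{d/2}(t)$ for $x\in B_d(t)$. Using $k(t)\le5$, we find
\begin{equation}\label{first}
\|\nabla v(t)\|_{L^\infty(B_d(t))}\le C+c\,a(t)\log\lambda+c\lambda^{-5}Y_{d/2}(t)\le Ca(t)\log\lambda .
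\end{equation}
By \eqref{speed} and $L\ge C_0$, Lemma \ref{tra} applies to the balls $B_d(s)$. We insert \eqref{second} and \eqref{first}, and observe that $\frac{d}{ds}\lambda^{k(s)}=La(s)\lambda^{k(s)}\log\lambda$. With $N=1+\|\nabla\omega(t_0)\|_{L^q(B(\rho))}$ the result is
\begin{equation}\label{key}
Y_d(t)\le N+C_1\int_{t_0}^ta(s)\lambda^{k(s)}\log\lambda\,ds\le N+\frac{C_1}L\,\lambda^{k(t)} .
\end{equation}
The constant $C_1$ does not depend on $L$, $t_0$, $t_1$, $d$ or $K$. We may thus fix $L=\max\{C_0,32C_1\}$, and the last term of \eqref{key} is then at most $(\lambda/2)^{k(t)}$. Taking the $k(t)$-th root, which is subadditive, and multiplying by $d\le1$, we obtain
\[
d\,Y_d(t)^{1/k(t)}\le N^{1/4}+\frac K2 .
\]
The supremum over $d$ and $t$ gives $K\le e+N^{1/4}+K/2$, and so $K\le8N^{1/4}$. Since $t_1$ was arbitrary, \eqref{second} with $d=\delta$ shows that
\[
\sup_{t_0\le t<0}\|v(t)\|_{W^{2,q}(B(r))}\le C\big(1+\|\nabla\omega(t_0)\|_{L^q(B(\rho))}\big)^{5/4}<\infty ,
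\]
which proves the theorem. \qed

\end{document}
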